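# Group gradings on arbitrary nest algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schützer and Yasumura classified the group gradings on triangular algebras relative to a well-ordered basis. We classify the gradings, by any group and over any field, on the algebra of operators preserving an arbitrary chain of subspaces, and on its finite-rank ideal. For block-triangular matrices over any linearly ordered set, with blocks of any cardinality, we give explicit normal forms and complete invariants. The underlying structure theorem also applies to all intermediate algebras and to nest algebras on Banach spaces, where every grading turns out to be finite and continuous.

## 1. Introduction

Throughout, $k$ is any field and $G$ is any group. Algebras are associative and need not be unital. We write $A^1=k\oplus A$, with $1$ of trivial degree. Ideals and submodules are $k$-subspaces. The operator $u\mapsto f(u)v$ is written $v\otimes f$.

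### 1.1. Known results

- Valenti and Zaicev [VZ] proved that every grading on $UT_n(k)$ is isomorphic to an elementary one.
- Gradings on finite block-triangular matrices were described by Yasumura [Y] when the radical is graded. Diniz, da Silva and Koshlukov [DSK] proved that it always is. The isomorphism problem is treated in [BFD].
- Bahturin, Brešar and Kochetov [BBK] described gradings on primitive algebras with minimal one-sided ideals. This covers a single infinite block.
- Schützer and Yasumura [SY] treated triangular operators relative to a **well-ordered basis**. Every grading on the full algebra or its finite-rank ideal has finite support and is isomorphic to an elementary one, whose defining map is unique up to translation. They also state the elementary classification for matrices with finitely many nonzero entries.
- Koshlukov, Schützer and Yasumura [KSY] obtained analogues for products $xy+\lambda yx$, still with a well-ordered basis. Their result on intermediate algebras assumes that the full finite-rank algebra is a graded ideal.

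For the associative product we remove the well-ordering, the restriction on block sizes, and the existence of an adapted basis. That the finite-rank ideal is graded becomes a conclusion. Nonassociative products are not considered.

### 1.2. Data

A *graded division algebra* is a unital graded algebra whose nonzero homogeneous elements are invertible. Its graded modules have homogeneous bases, and graded submodules have graded complements.

A **datum** $(D,W)$ on a vector space $V\ne0$ consists of:

- a space $E$ of finite dimension $n\ge1$, with a $G$-grading making $D=\operatorname{End}E$ a graded division algebra;
- a $G$-grading making $W=\operatorname{Hom}(E,V)$ a graded right $D$-module.

The support $T$ of $D$ is a finite subgroup of $G$. As in the finite-dimensional theory, $D$ is a parameter of the classification. We write $D^t$ for $D$ with each degree $s$ replaced by $t^{-1}st$.

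A subspace $X\subseteq V$ is **graded** if $W_X=\operatorname{Hom}(E,X)$ is graded in $W$. An operator $a$ on $V$ has **degree $g$** if $aW_h\subseteq W_{gh}$ for all $h$. The datum **induces** a grading on a subalgebra $A\subseteq\operatorname{End}V$ if $A$ is spanned by its homogeneous operators. When $n=1$, a datum is just a grading of $V$, and the induced grading is called *elementary*.

### 1.3. New results

**Theorem A.** Let $A\subseteq\operatorname{End}V$ be a subalgebra and $F$ its ideal of finite-rank operators. Assume:

**(H)** Any two nonzero $A$-invariant subspaces intersect nontrivially; no nonzero vector is killed by all rank-one operators in $A$; and $FV=V$.

1. Every $G$-grading on $A$ is induced by a datum, and $F$ is graded.
2. If $A'\subseteq\operatorname{End}V'$ also satisfies (H), every isomorphism $A\to A'$ is conjugation by a linear bijection $u:V\to V'$. For gradings induced by $(D,W)$ and $(D',W')$, this isomorphism is graded if and only if there are $t\in G$ and a linear bijection $\theta:E'\to E$ with
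$$uW_g\theta=W'_{gt}\qquad(g\in G).\tag{1}$$
In that case $d\mapsto\theta^{-1}d\theta$ is a graded isomorphism $D^t\to D'$.

A **nest** $\mathcal N$ is a chain of subspaces containing $0$ and $V$. Let $\operatorname{Alg}\mathcal N$ be the algebra of operators preserving each of its members (see [HH]).

**Theorem B.** Let $\Phi\subseteq V^*$ be a subspace such that every member of $\mathcal N$ is an intersection of kernels of elements of $\Phi$. Put $\mathcal F=(V\otimes\Phi)\cap\operatorname{Alg}\mathcal N$ and assume $\mathcal FV=V$. Let $A$ be any algebra with $\mathcal F\subseteq A\subseteq\operatorname{Alg}\mathcal N$.

Then $A$ satisfies (H), and every grading on $A$ is induced by a datum for which **every member of $\mathcal N$ is graded**. Moreover, $n$ divides $\dim N/M$ whenever $M\subset N$ are members and this dimension is finite.

Call a datum *adapted* if every member of $\mathcal N$ is graded. Closing a nest under unions and intersections does not change $\operatorname{Alg}\mathcal N$, so the next theorem covers every nest.

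**Theorem C.** Let $\mathcal N$ be closed under unions and intersections.

1. The gradings on $\operatorname{Alg}\mathcal N$ are exactly those induced by adapted data in which $W$ has finite support.
2. The gradings on its finite-rank ideal are exactly those induced by adapted data in which $W/W_M$ has finite support for every $M\in\mathcal N$ with an immediate successor.

In both cases, two gradings are isomorphic if and only if (1) holds for some $t,\theta$ and some $u\in GL(V)$ with $u\mathcal N=\mathcal N$.

Now let $I\neq\emptyset$ be any linearly ordered set, and let $V$ have a basis $\beta=\bigsqcup_{i\in I}\beta_i$ with arbitrary cardinals $d_i=|\beta_i|\ge1$. Let $V_{\le i}$ and $V_{<i}$ be the spans of the corresponding blocks. Let $UT$ consist of the operators preserving all $V_{\le i}$. Let $UT^{\rm fin}$ be its finite-rank ideal, and $UT^0$ its subalgebra of matrices with finitely many nonzero entries.

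Take $D$ as above and a cardinal-valued function $\kappa$ on $I\times G/T$ with
$$n\sum_{x\in G/T}\kappa(i,x)=d_i\qquad(i\in I).$$
Partition each $\beta_i$ into $n$-element sets. Give each such set $\lambda$ a label $\gamma(\lambda)\in G$, so that exactly $\kappa(i,x)$ sets in $\beta_i$ have their label in $x$. Matrices then have entries in $D$, and we put
$$\deg(e_{\lambda\mu}\otimes d)=\gamma(\lambda)\deg(d)\gamma(\mu)^{-1}.$$
These degrees come from the **model datum** $\Gamma(D,\kappa)$. In it, $W=\bigoplus w_\lambda D$, where $w_\lambda$ maps a fixed basis of $E$ onto $\lambda$ and has degree $\gamma(\lambda)$.

**Theorem D.**

1. If $UT^0\subseteq A\subseteq UT$, every grading on $A$ is induced by a model datum relative to some basis with the same flag $(V_{\le i})$.
2. Every grading on $UT^0$, $UT^{\rm fin}$ or $UT$ is isomorphic to one induced by some $\Gamma(D,\kappa)$.
3. The model always induces a grading on $UT^0$. It does so on $UT$ exactly when only finitely many cosets $x$ have $\kappa(j,x)\ne0$ for some $j$. It does so on $UT^{\rm fin}$ exactly when, for each $i$, only finitely many $x$ have $\kappa(j,x)\neq0$ for some $j\ge i$.
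4. On each of the three algebras, $\Gamma(D,\kappa)$ and $\Gamma(D',\kappa')$ give isomorphic gradings if and only if there are $t\in G$ and an order automorphism $\alpha$ of $I$ with
$$D'\cong D^t,\qquad \kappa'(\alpha i,xt)=\kappa(i,x)\quad\text{for all }i,x.$$

The main theorem of [SY] is the case where $I$ is well-ordered and all $d_i=1$. Then $n=1$, $\alpha$ is the identity, and the two finiteness conditions coincide. In general they differ: for $I=G=\mathbb Z$ and $d_i=1$, the labels $\gamma(i)=\min(i,0)$ grade $UT^{\rm fin}$ with infinite support.

Finally, let $\mathcal N$ be a nest of closed subspaces of a real or complex Banach space $\mathfrak X$, closed under intersections and closed spans. Let $\mathcal T(\mathcal N)$ be the algebra of bounded operators preserving it. Gradings remain purely algebraic.

**Theorem E.**

1. The gradings on $\mathcal T(\mathcal N)$ are exactly those induced by adapted data on $\mathfrak X$ in which $W$ has finite support and closed components. In particular, every grading has finite support and bounded homogeneous projections.

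Suppose further that $\mathfrak X$ is a separable complex Hilbert space. For members $M\subseteq N$ put $\delta_g(M,N)=\dim(W_N/W_M)_g\in\{0,1,\dots,\infty\}$.

2. Two gradings are isomorphic if and only if there are $t\in G$ and an order automorphism $\alpha$ of $\mathcal N$ with $D'\cong D^t$ and $\delta'_{gt}(\alpha M,\alpha N)=\delta_g(M,N)$ for all $g,M,N$.
3. A given graded division algebra $D\cong M_n(\mathbb C)$ occurs if and only if $n$ divides the dimension of every finite-dimensional atom $N\ominus M$, where $M\subset N$ are consecutive members.

For example, every such $D$ occurs for the Volterra nest in $L^2[0,1]$.

**Method.** The proof in [SY] constructs homogeneous idempotents inside $A$, starting from the least basis vector. Our algebras may have no nonzero idempotents. We instead extend the grading to a larger algebra, using the graded form of the Johnson–Utumi maximal ring of quotients (cf. [JW]). The description by graded modules follows [BBK]. The main new steps are Lemma 1, its use in §3, and the proof in §4 that the nest is graded.

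## 2. Preliminaries

Fix a datum. The map $X\mapsto W_X$ identifies subspaces of $V$ with $D$-submodules of $W$, and $\operatorname{End}V=\operatorname{End}_DW$. Graded subspaces are closed under sums and intersections, and under images and preimages by homogeneous operators. Every finite-dimensional subspace lies in a finite-dimensional graded one.

Every operator $a$ has **components** $a_g$, defined by $a_gw=(aw)_{gh}$ for $w\in W_h$. This formula is $D$-linear, so $a_g$ is an operator of degree $g$. The datum induces a grading on $A$ exactly when every $a\in A$ has finitely many nonzero components and they all lie in $A$.

If $X,Y$ are graded and $aX\subseteq Y$, then $a_gX\subseteq Y$. In particular, components of finite-rank operators have finite rank. If $p$ is a projection onto a graded subspace, then $p_1$ is a projection onto the same subspace.

**Lemma 1.** Let $\Delta$ be a graded division algebra with an ideal $J$. Suppose that $Jd=0$ implies $d=0$, and that $\dim y\Delta x<\infty$ for all $x,y\in J$. Then $\dim\Delta<\infty$.

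*Proof.* Choose $0\ne x\in J$ with the fewest nonzero components. After multiplying by a homogeneous unit, assume $x_1=1$. For $d\in\Delta_1$, the element $dx-xd\in J$ has fewer components, so it is zero. Choose $y\in J$ with $yx\neq0$. The map $d\mapsto ydx=yxd$ is injective on $\Delta_1$. Thus $\Delta_1$, and hence every component of $\Delta$, is finite-dimensional.

Suppose there are homogeneous units $u_j$ of pairwise distinct degrees $t_j$, $j\in\mathbb N$. For fixed $y\in J$, the space $y\Delta x$ is supported on a finite subset of $G$. The sets $\operatorname{supp}(y)\,t_j\operatorname{supp}(x)$ eventually avoid that subset. Therefore
$$y\,u_jxu_j^{-1}=0\quad\text{for large }j.\tag{2}$$

Pass to a subsequence such that, for each $s\in\operatorname{supp}x$, the sequence $t_jst_j^{-1}$ is constant or has pairwise distinct terms. Write $u_jxu_j^{-1}=p_j+q_j$, where $p_j$ collects the components of constant degree. The $p_j$ lie in a fixed finite-dimensional graded space $Y$. They are nonzero, since their identity component is $1$.

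For fixed $y\in J$, the supports of $yp_j$ and $yq_j$ are eventually disjoint. So (2) gives $yp_j=0$ for large $j$. Since $Y$ is finite-dimensional, there are $y_1,\dots,y_m\in J$ whose common right annihilator in $Y$ is zero. Hence $p_j=0$ for large $j$, a contradiction. ∎

## 3. Proof of Theorem A

### 3.1. The ambient algebra

For $f\in V^*$, the space $V(f)=\{v:v\otimes f\in A\}$ is $A$-invariant. By (H),
$$\Pi=\{f\in V^*:V(f)\ne0\}$$
is a subspace separating the points of $V$. Also $\Pi A\subseteq\Pi$.

Let $Q$ be the algebra of all linear operators on $\Pi$, written on the right. The algebra $A+S$, where $S=V\otimes\Pi$, embeds in $Q$. Moreover $S$ is a right ideal of $Q$, because $(v\otimes f)q=v\otimes fq$.

For $a\in A$, the kernel of $a$ on $V$ is the common kernel of $\Pi a$. Hence $a$ has finite rank on $\Pi$ exactly when $a\in F$, and then $a\in S$. Since $FV=V$,
$$FS=FQ=S.\tag{3}$$

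A left ideal is *essential* if it meets every nonzero left ideal nontrivially.

**Lemma 2.** Let $L,K$ be left ideals of $A$.

(a) $\Pi L=\{f:v\otimes f\in L\text{ for some }v\ne0\}$, and $\Pi(L\cap K)=\Pi L\cap\Pi K$.

(b) $L$ is essential if and only if $\Pi L=\Pi$. In that case $Lq=0$ implies $q=0$ for $q\in Q$.

(c) Every $A$-homomorphism $\psi:L\to A$ is right multiplication by an element of $Q$.

(d) If $L$ is essential and $q\in Q$, then $\{a\in A:aq\in L\}$ is essential. If $q\ne0$, some rank-one $a\in A$ satisfies $0\ne aq\in A$.

*Proof.* (a) The displayed set is a subspace by (H). It contains $fx$ for $f\in\Pi$ and $x\in L$, since $(v\otimes f)x=v\otimes fx$. Conversely, $f=h(v\otimes f)$ when $h(v)=1$. The intersection formula now follows from (H).

(b) If $\Pi L=\Pi$, then $L$ is essential by (a). If $f\in\Pi\setminus\Pi L$, the nonzero left ideal $V(f)\otimes f$ meets $L$ trivially.

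(c) Define $q$ on $\Pi L$ by $\sum f_ix_i\mapsto\sum f_i\psi(x_i)$. To see that this is well defined, choose $0\ne v\in\bigcap V(f_i)$. If $\sum f_ix_i=0$, then $\sum(v\otimes f_i)x_i=0$, and applying $\psi$ gives $\sum f_i\psi(x_i)=0$. Extend $q$ linearly to $\Pi$.

(d) For each $f\in\Pi$, (a), (b) and (H) give $v\ne0$ with $v\otimes f\in A$ and $v\otimes fq\in L$. This proves the first assertion. For the second, take $L=A$ and $fq\ne0$. ∎

### 3.2. Extending the grading

Let $A=\bigoplus A_g$ be a grading. For graded left ideals $L\subseteq L'$, choose a graded left ideal $K\subseteq L'$ maximal with $K\cap L=0$. Call it a *complement* of $L$ in $L'$.

Then $L\oplus K$ meets every nonzero graded left ideal in $L'$. It is in fact essential in $L'$. Indeed, if $a\in L'$ has a component $a_g\notin L\oplus K$, choose homogeneous $b\in A^1$ with $0\ne ba_g\in L\oplus K$. Then $ba\neq0$ has fewer components outside $L\oplus K$, and we iterate.

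Define
$$B_g=\{q\in Q:\ L_hq\subseteq A_{hg}\text{ for all }h,\text{ for some essential graded left ideal }L\}.$$
By Lemma 2(b), the sum $B=\sum B_g$ is direct. By Lemma 2(d), $B_gB_h\subseteq B_{gh}$. Thus $B$ is a graded algebra containing $A$ as a graded subalgebra.

A homomorphism $\psi:L\to A$ on a graded left ideal, with $\psi(L_h)\subseteq A_{hg}$ for all $h$, is right multiplication by an element of $B_g$. To see this, extend it by zero on a complement and apply Lemma 2(c). We deduce that
$$\text{for each }q\in B_g\text{ there is }q'\in B_{g^{-1}}\text{ with }qq'q=q.\tag{4}$$
Indeed, let $L$ witness $q\in B_g$, let $K=\{a\in L:aq=0\}$, and let $K'$ be a complement of $K$ in $L$. The inverse of $q:K'\to K'q$ is given by some $q'\in B_{g^{-1}}$. The essential left ideal $K\oplus K'$ kills $qq'q-q$, which proves (4).

### 3.3. A finite-dimensional corner

Fix $0\ne f\in\Pi$ and put $U=V(f)\otimes f$. By (H), any two nonzero left ideals in $U$ meet. Choose a graded left ideal $K$ maximal with $K\cap U=0$, and a complement $L$ of $K$ in $A$. Since $K$ is not essential, $L\neq0$.

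Any two nonzero graded left ideals $L',L''\subseteq L$ meet. Otherwise $K=(K+L')\cap(K+L'')$. Both terms meet $U$ by maximality, so $K$ would meet $U$.

We have $\Pi=\Pi L\oplus\Pi K$. The projection $\varepsilon$ onto $\Pi L$ belongs to $B_1$. Put $\Delta=\varepsilon B\varepsilon$.

**Claim 1. $\Delta$ is a graded division algebra.**

Let $p\in\Delta_1$ be a nonzero idempotent. By Lemma 2(d), $A\cap Bp\neq0$. Since $\Pi(A\cap Bp)\subseteq\Pi L$, Lemma 2(a) gives $L\cap Bp\ne0$. If $p\ne\varepsilon$, the same holds for $\varepsilon-p$. This gives two nonzero graded left ideals in $L$ with zero intersection. Hence $p=\varepsilon$.

For homogeneous $0\ne d\in\Delta$, take $d'$ as in (4) and replace it by $\varepsilon d'\varepsilon$. Both $dd'$ and $d'd$ are nonzero idempotents in $\Delta_1$, so both equal $\varepsilon$.

**Claim 2. If $0\ne q\in Q$, then $\varepsilon Bq\ne0$.**

Otherwise Lemma 2(d) gives $0\neq v\otimes h\in A$ with $\varepsilon B(v\otimes h)=0$. Since $(v\otimes h)Q=v\otimes\Pi$, the invariant subspace $\{v:\varepsilon B(v\otimes\Pi)=0\}$ is nonzero. By (H) and Lemma 2(a), $L$ contains a rank-one operator $x$ with range in this subspace. A nonzero component $x_g$ then satisfies $\varepsilon Bx_g=0$ and $x_g=x_g\varepsilon$. So $x_gBx_g=0$, contradicting (4).

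**Claim 3. $\varepsilon$ has finite rank, and $\Delta=\varepsilon Q\varepsilon$.**

Let $J$ be the ideal of finite-rank elements of $\Delta$. Given $0\ne q\in\varepsilon Q\varepsilon$, choose a rank-one $a\in A$ with $0\ne aq\in A$, and then $b\in B$ with $\varepsilon baq\ne0$. The element $y=\varepsilon ba\varepsilon$ satisfies
$$y\in J,\qquad 0\ne yq\in\Delta.\tag{5}$$
Also $yQx$ is finite-dimensional whenever $x,y$ have finite rank. By Lemma 1, $\dim\Delta<\infty$.

Extend a nonzero functional on $\Delta_1$ by zero on the other components. Its kernel contains no nonzero one-sided ideal. Hence $\Delta$ is a Frobenius algebra and is self-injective. By (5), $\varepsilon Q\varepsilon$ is an essential extension of the left module $\Delta$, so the two are equal. The claim follows.

### 3.4. Construction of the datum

For $0\ne f\in\Pi$, apply Claim 2 to a nonzero $v\otimes f\in A$. We obtain $y\in\varepsilon B$ with $\Pi y=kf$. By Claim 3, $\Delta y$ consists of all elements of $\varepsilon Q$ with range in $kf$. Since $\varepsilon$ has finite rank, it follows that $\varepsilon B=\varepsilon Q$. Thus
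$$P=B\varepsilon B=B\varepsilon Q$$
is a graded ideal of $B$ and a right ideal of $Q$, and it consists of finite-rank operators.

No nonzero $f\in\Pi$ is killed by $P$. Otherwise a nonzero component $x$ of some $v\otimes f\in A$ would satisfy $xB\varepsilon=0$. Choose homogeneous $b$ with $z=\varepsilon bx\ne0$. Then $zBz=0$, contradicting (4).

Let $a\in F$. Choose $p_1,\dots,p_m\in P$ with no common kernel on $\Pi a$. There are $q_i\in Q$ such that $p=\sum p_iq_i\in P$ is the identity on $\Pi a$. Hence $a=ap\in P$. Therefore **$F=A\cap P$ is graded**. By (3), $S\subseteq P\subseteq B$, and $S=FB$ is graded too.

By (4), $S_1$ contains a nonzero idempotent. Choose one, $e$, of least rank. Put
$$E=eV,\qquad D=eSe=eBe\cong\operatorname{End}E,\qquad W=Se\cong\operatorname{Hom}(E,V).$$
The only nonzero idempotent in $D_1$ is $e$. As in Claim 1, $D$ is a graded division algebra. Elements of $A_g$ and of $S_g$ send $W_h$ into $W_{gh}$. So this datum induces the grading on $A$, **and also the grading on $S$**. This proves part 1.

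### 3.5. Isomorphisms

Let $\varphi:A\to A'$ be an isomorphism. For $q\in Q$, Lemma 2 gives a unique $q'\in Q'$ such that $\varphi(a)q'=\varphi(aq)$ whenever $a,aq\in A$. By Lemma 2(b,d), the map $q\mapsto q'$ is a homomorphism extending $\varphi$. Its inverse is obtained from $\varphi^{-1}$.

This isomorphism preserves the socle of $Q$, which consists of the finite-rank operators. It therefore sends $F$ to $F'$ and, by (3), $S$ to $S'$. If $p\in S$ is a rank-one idempotent, so is its image $p'$. We have $V\cong Sp$ and $V'\cong S'p'$ as modules, which gives $u$.

Condition (1) clearly makes conjugation by $u$ graded. For the converse, transport by $u$, so that two data on $V$ induce the same grading on $A$.

An operator commuting with $A$ has every nonzero $f\in\Pi$ as an eigenvector, so it is scalar. Hence $\operatorname{Hom}_A(W,W')=\operatorname{Hom}(E',E)$, acting by composition. For $\theta$ in this space and $t\in G$, the rule $w\mapsto(w\theta)_{gt}$, $w\in W_g$, is again an $A$-homomorphism. This finite-dimensional space is therefore spanned by homogeneous maps. The same holds for $\operatorname{Hom}(E,E')$.

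Choose $\theta\neq0$ homogeneous, of degree $t$. There are homogeneous $\eta,\eta':E\to E'$ with $\theta\eta\ne0$ and $\eta'\theta\ne0$. These products are homogeneous in $D$ and $D'$, hence invertible. Thus $\theta$ is bijective and $W_g\theta=W'_{gt}$. Comparing degrees in $(w\theta)(\theta^{-1}d\theta)=(wd)\theta$ gives the last assertion. ∎

## 4. Proof of Theorem B

We may close $\mathcal N$ under intersections. The hypothesis on $\Phi$ gives two facts.

**(N1)** If $N\in\mathcal N$ and $v\notin N$, some $f\in\Phi$ kills $N$ but not $v$. Then $N\otimes f\subseteq A$, so $N\subseteq Av$.

**(N2)** If in addition $N$ has an immediate successor $N^+$, then $N^+\otimes f\subseteq A$.

For each $v\ne0$ there are a member $N\neq0$ and $f$ with $f(v)\neq0$ and $N\otimes f\subseteq A$. This follows from (N1) unless $v$ lies in every nonzero member. In that case $0$ has an immediate successor, and (N2) applies. Since $\mathcal N$ is a chain and $\mathcal FV=V$, condition (H) follows.

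Take the datum of §3.4. For a graded subspace $X\ne0$, put
$$K_X=V\otimes\{f\in\Pi:X\otimes f\subseteq A\}=\{s\in S:(X\otimes\Pi)s\subseteq A\}.\tag{6}$$
Both $A$ and $X\otimes\Pi=\{s\in S:sV\subseteq X\}$ are graded. Hence so is $K_X$.

Suppose that $N\in\mathcal N$ is not graded. Let $Z_1$ be the largest graded subspace in $N$, and $Z_2$ the smallest graded subspace containing $N$. Taking images and preimages under homogeneous elements of $A$ shows that both are $A$-invariant. By (N1), every invariant subspace is comparable with $N$. So no graded invariant subspace lies strictly between $Z_1$ and $Z_2$.

Choose a finite-dimensional graded $X\subseteq Z_2$ with $X\not\subseteq N$. Let $M$ be the least member containing $X$.

**Case 1: $M$ has an immediate predecessor.** By (N2), $K_XX\ne0$. On the other hand, $X\otimes f\subseteq A$ forces $f(N)=0$, because $N$ is invariant and $X\not\subseteq N$. So the common kernel of $K_X$ is a graded subspace containing $N$. It therefore contains $Z_2\supseteq X$, a contradiction.

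**Case 2: $M$ has no immediate predecessor.** There are infinitely many members $N'$ with $N\subseteq N'\subsetneq M$. By (N1), they all lie in $AX\subseteq Z_2$.

Since $N\subseteq FX$ and $F$ is graded, some homogeneous $b\in F$ has $bZ_2\not\subseteq Z_1$. As $b$ has finite rank, two of these members $N'\subsetneq N''$ satisfy $bN'=bN''$. The graded ideal $J=A^1bA^1$ thus satisfies
$$JN''\subseteq N'.\tag{7}$$

The graded $(A,D)$-bimodule $H=W_{Z_2}/W_{Z_1}$ has no nonzero proper graded sub-bimodules. Hence $JH=H$. We claim that
$$x\in Jx\quad\text{for every }x\in H.\tag{8}$$

Any nonzero homogeneous element generates $H$ as a bimodule. Since $\dim D<\infty$, $H$ is finitely generated over $A^1$. So it has a maximal proper graded $A$-submodule $H_0$. Put $\bar H=H/H_0$. Since $J\bar H=\bar H$, the graded submodule $\{z\in\bar H:Jz=0\}$ is zero. Thus $Jz=\bar H$ for homogeneous $z\neq0$, and $z=cz$ for some $c\in J_1$.

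One $c\in J_1$ can be chosen for finitely many homogeneous elements at once. If $1-c$ kills the first few, apply the preceding statement to $(1-c)z$ for the next element $z$, and use $(1-c')(1-c)$.

Given $x\in H$, the space $xD$ is finite-dimensional. So there is $c\in J_1$ with $(1-c)xD\subseteq H_0$. But $\{y\in H:yD\subseteq H_0\}$ is a proper graded sub-bimodule, hence zero. Thus $x=cx$, proving (8).

By (7) and (8),
$$W_{N''}\subseteq JW_{N''}+W_{Z_1}\subseteq W_{N'},$$
a contradiction. Every member of $\mathcal N$ is therefore graded.

Finally, for members $M\subset N$, the module $W_N/W_M$ is free over $D$. Its dimension is $n\dim N/M$, while $\dim D=n^2$. This gives the divisibility statement. ∎

**Remark.** Condition (H) alone does not make an invariant nest graded. In characteristic $2$, let $A\subset UT_4(k)$ be defined by $a_{22}=a_{33}$. Give $v_1,v_3,v_4$ degree $0$ and $v_2+v_3$ degree $1$ in $\mathbb Z/2$. This grades $A$, which satisfies (H), but the invariant subspace $\langle v_1,v_2\rangle$ is not graded.

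## 5. Proof of Theorem C

Take $\Phi=V^*$, so that $\mathcal F$ is the finite-rank ideal. For $v\neq0$, let $N(v)$ be the least member containing $v$. Its immediate predecessor is the union of the members not containing $v$. By (N2), $\mathcal Fv=N(v)$.

Thus Theorem B applies, and the invariant subspaces of either algebra are exactly the members of $\mathcal N$. The isomorphism criterion follows from Theorem A. It remains to determine which adapted data induce gradings. Components of elements of either algebra lie in that algebra, so only their number matters.

**The finite-rank ideal.** Suppose $M$ has an immediate successor $M^+$ and $W/W_M$ has infinite support. Send every element of a homogeneous $D$-basis of $W/W_M$ to one fixed nonzero homogeneous element of $W_{M^+}$. This defines an operator in $\mathcal F$ with infinitely many nonzero components. So the condition in part 2 is necessary.

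Conversely, let $0\ne a\in\mathcal F$. The members $N(v)$, for $0\neq v\in aV$, are finite in number. Let $M$ be the predecessor of the least one. Then $aM\subseteq M\cap aV=0$. Choose a finite-dimensional graded $X\supseteq aV$. If $a_g\ne0$, then
$$g\in\operatorname{supp}(W_X)\operatorname{supp}(W/W_M)^{-1},$$
which is a finite set under the stated condition.

**The full algebra.** Finite support of $W$ is clearly sufficient. Suppose a datum with infinite support induces a grading on $\operatorname{Alg}\mathcal N$. It also grades $\mathcal F$, so it satisfies the condition in part 2.

Choose nonzero $z_m\in W_{g_m}$, $m\in\mathbb N$, with the cosets $g_mT$ distinct. Let $N_m$ be the least member containing $z_mE$. It has the form $N(v)$, so it has an immediate predecessor $M_m$. Since $W/W_{M_m}$ has finite support, $W_{N_m}$ has infinite support. Choose nonzero homogeneous $w_m\in W_{N_m}$ with the elements $\deg(w_m)g_m^{-1}$ distinct.

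Extend the image of $z_m$ to a homogeneous basis of $W/W_{M_m}$, and let $\psi_m:W\to D$ be its coordinate functional. It kills $W_{M_m}$ and every $W_h$ with $h\notin g_mT$. Hence
$$a(w)=\sum_m w_m\psi_m(w)$$
is a finite sum for each $w$ and defines an element of $\operatorname{Alg}\mathcal N$. Since $az_m=w_m$, it has infinitely many nonzero components, a contradiction. ∎

## 6. Proof of Theorem D

Let $\mathcal N$ consist of the spans of the blocks over the initial segments of $I$. Let $\Phi$ be the span of the coordinate functionals of $\beta$. Then $UT=\operatorname{Alg}\mathcal N$ and $UT^0=\mathcal F$, so Theorem B applies to every intermediate algebra.

Without a well-ordering, lifts of bases of the quotients $V_{\le i}/V_{<i}$ need not span $V$. The next lemma overcomes this. It adapts Kaplansky's reduction to countable pieces [K]; compare Fuchs's theory of valued vector spaces [F].

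**Lemma 3.** For any adapted datum there is a decomposition $V=\bigoplus X_\nu$ into finite-dimensional graded subspaces such that $N=\bigoplus(N\cap X_\nu)$ for all $N\in\mathcal N$. If the datum induces a grading on $UT^0$, the corresponding projections $p_\nu$ can be chosen so that $\Phi=\bigoplus\Phi p_\nu$.

*Proof.* First, every finite-dimensional $X$ is the range of a projection in $UT$. Choose a basis $(x_j)$ adapted to the finite flag induced on $X$. If $x_j\in V_{\le i}\setminus V_{<i}$, choose $f_j$ killing $V_{<i}$ and satisfying $f_j(x_l)=\delta_{jl}$ for the basis vectors at the same level $i$. Then $a=\sum x_j\otimes f_j\in UT$ is unitriangular on $X$, and $(a|_X)^{-1}a$ is the required projection.

Next, suppose $X\subseteq X'$ are graded and $X$ is the range of a projection $p\in UT$. Its component $p_1\in UT$ is also a projection onto $X$. So $Y=X'\cap\ker p_1$ is graded, and
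$$N\cap X'=(N\cap X)\oplus(N\cap Y)\qquad(N\in\mathcal N).\tag{9}$$

Each element of $\beta$ lies in a countable subset with graded span: alternately take finite-dimensional graded hulls and their supports in $\beta$. Taking unions gives a continuous well-ordered chain $\emptyset=C_0\subseteq C_1\subseteq\cdots$ with union $\beta$, countable successive differences, and graded spans. Coordinate projections lie in $UT$. So (9) and transfinite induction split $V$, compatibly with $\mathcal N$, into graded subspaces of countable dimension.

Each of these is the union of an increasing sequence of finite-dimensional graded subspaces. Applying (9) along these sequences proves the first assertion.

Now suppose $UT^0$ is graded. By the same countable closure procedure, choose the chain so that, for $b\in C_\xi$, all components of $e_{bb}$ are supported on $C_\xi\times C_\xi$. The sum of their ranges is $\operatorname{span}C_\xi$. Their common kernel is $\operatorname{span}(\beta\setminus C_\xi)$. Both are graded, so the coordinate projection onto $\operatorname{span}C_\xi$ has degree $1$. Hence, for $C=C_{\xi+1}\setminus C_\xi$, the algebra $A_C$ of matrices in $UT^0$ supported on $C\times C$ is graded.

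Given finitely many homogeneous $x\in A_C$, some finite sum $c\in A_C$ of diagonal matrix units satisfies $cx=x=xc$. The component $c_1$ does too. Since $c_1$ is algebraic, there is a polynomial $r$ with $r(0)=0$ and $r(1)=1$ such that $r(c_1)$ is idempotent. This idempotent has degree $1$ and also fixes each $x$ on both sides.

As $C$ is countable, we obtain an increasing sequence of degree-one idempotents in $A_C$ that eventually fixes each $e_{bb}$, $b\in C$, on both sides. Start each sequence at $0$ and take successive differences, for all $\xi$. The resulting orthogonal idempotents $p_\nu\in UT^0$ satisfy $V=\bigoplus p_\nu V$ and $\Phi=\bigoplus\Phi p_\nu$. ∎

**Parts 1 and 2.** In each $W_{X_\nu}$ choose a homogeneous $D$-basis adapted to its finite graded flag. Together these form a homogeneous $D$-basis $(w_\lambda)$ of $W$ adapted to $\mathcal N$. Evaluating the $w_\lambda$ on a basis of $E$ gives a basis $\beta'=\bigsqcup\beta_i'$ of $V$ with the same flag and with $|\beta_i'|=d_i$. Relative to $\beta'$ the datum is a model. This proves part 1.

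A change of basis $u$ taking each $\beta_i$ to $\beta_i'$ is invertible in $UT$, so it normalizes $UT$ and $UT^{\rm fin}$. For $UT^0$, use the second assertion of Lemma 3. The coordinate functionals of $\beta'$ then span $\Phi$, so $u$ normalizes $UT^0$. This proves part 2.

**Part 3.** The assertion for $UT^0$ is immediate from the degree formula. The others follow from Theorem C, since the members with an immediate successor are exactly the $V_{<i}$.

**Part 4.** For all three algebras, $\mathcal N$ is the lattice of invariant subspaces. By Theorem A, a graded isomorphism is given by some $u$ satisfying (1) and permuting $\mathcal N$. Thus $uV_{\le i}=V_{\le\alpha i}$ for an order automorphism $\alpha$. Since
$$\kappa(i,gT)=\dim_{D_1}\bigl(W_{V_{\le i}}/W_{V_{<i}}\bigr)_g,$$
the stated conditions follow.

Conversely, shifting the degrees of $W$ on the right by $t$ and replacing $D$ by $D^t$ does not change the induced grading. By the Skolem–Noether theorem, we may therefore assume $D=D'$ and $t=1$. Match the two homogeneous bases according to $\alpha$ and the cosets of their degrees. Then correct the degrees by homogeneous units of $D$. This gives a block-monomial operator $u$ that satisfies (1) and normalizes all three algebras. ∎

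## 7. Proof of Theorem E

**Part 1.** Put $A=\mathcal T(\mathcal N)$. If $\mathfrak X$ has an immediate predecessor in $\mathcal N$, let $V=\mathfrak X$. Otherwise let $V$ be the union of the proper members, which is dense. In both cases $A$ acts faithfully on $V$.

By Hahn–Banach, every finite-dimensional subspace of $V$ lies in a member $M\subseteq V$ such that $M\otimes f\subseteq A$ for some $0\ne f\in\mathfrak X^*$. Theorem B therefore applies to the nest $\{N\cap V\}$, with $\Phi=\mathfrak X^*$. Take the datum on $V$ from §3.4. The elements of $\Pi$, and hence of $S$, are bounded.

For homogeneous $x,y\in S$, we have
$$y\,a_g\,x=(yax)_{\deg(y)\,g\deg(x)}.$$
The right side is continuous in $a$, since $yAx$ is finite-dimensional. Also $SbS=0$ implies $b=0$ for $b\in A$. So $a\mapsto a_g$ has closed graph and is bounded.

If the support $\Sigma$ of $A$ were infinite, an absolutely convergent series of nonzero elements of distinct degrees would have infinitely many nonzero components. Hence $\Sigma$ is finite. For nonzero homogeneous $w,w'\in W$, the graded spaces $AwD$ and $Aw'D$ meet, by (H). So $\deg w'\in\Sigma^{-1}\Sigma\deg(w)T$, and $W$ has finite support.

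We next bound the projections $\pi_g:W\to W_g$, using operator norms. Given $0\ne w\in W$, choose $M\supseteq wE$ as above. By (6), there is a nonzero homogeneous $y\in eK_M$. For homogeneous $d\in D$, the operator $wdy$ lies in $A$, and $w_gdy$ is one of its components. Expanding an arbitrary $d$ in a fixed homogeneous basis of $D$ gives
$$\|w_gdy\|\le C\|w\|\,\|d\|\,\|y\|\qquad(d\in D),$$
with $C$ independent of $w$ and $y$. The supremum of the left side over rank-one $d$ of norm one is $\|w_g\|\|y\|$. Hence $\|w_g\|\le C\|w\|$.

The finitely many nonzero $\pi_g$ therefore extend to bounded projections on $\operatorname{Hom}(E,\mathfrak X)$. By continuity they define an adapted datum on $\mathfrak X$ that induces the grading.

Conversely, for a datum with finite support and closed components, the $\pi_g$ are bounded. The components $a_g=\sum_h\pi_{gh}a\pi_h$ of $a\in A$ are then bounded and finite in number. For an adapted datum they preserve $\mathcal N$. This proves part 1.

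For the remaining parts we use two published theorems on nests in separable complex Hilbert spaces, closed under intersections and closed spans.

- **Ringrose [R].** Every algebra isomorphism between nest algebras is conjugation by a bounded invertible operator carrying one nest onto the other.
- **Davidson [D].** Every order isomorphism between nests that preserves all dimensions $\dim N/M$ is implemented by a bounded invertible operator.

**Part 2.** Necessity follows from Ringrose's theorem, Theorem A applied on $V$, and density.

For sufficiency, reduce as in §6 to $D=D'$ and $t=1$. Here $D_1=\mathbb C$, so $W$ is the finite topological direct sum of the spaces $W_gD\cong W_g\otimes D$, with $g$ running over coset representatives in its support. For each such $g$, the correspondence
$$(W_N)_g\longmapsto(W'_{\alpha N})_g$$
is a well-defined, dimension-preserving order isomorphism between nests in $W_g$ and $W'_g$. These nests are closed under intersections and closed spans, because the homogeneous projections are bounded.

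Implement each correspondence by Davidson's theorem and extend $D$-linearly. The resulting bounded isomorphism $W\to W'$ is left multiplication by a bounded invertible operator $u$. It satisfies $uN=\alpha N$ and (1).

**Part 3.** Necessity follows from Theorem B. For sufficiency, remove from each finite-dimensional atom, of dimension $m$ say, a subspace of dimension $m-m/n$. Let $\mathfrak X'$ be the orthogonal complement of all the removed subspaces. Then
$$N\longmapsto(N\cap\mathfrak X')\otimes E$$
is an order isomorphism onto a nest in $\mathfrak X'\otimes E$. It preserves dimensions, since an interval is finite-dimensional exactly when it is a finite sum of finite-dimensional atoms.

On $\mathfrak X'\otimes E$ take the datum $W=\mathfrak X'\otimes D$, with $\mathfrak X'$ in degree $1$. Transport it to $\mathfrak X$ by Davidson's theorem. ∎
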